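\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{notation}{Notation}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\begin{document}
\begin{center}
{\large\bf Sharp Curvature Bounds for the Riemannian Manifolds of Landmarks,\\[.2cm]
with Applications to Conjugate Points}\\[.4cm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine how the sectional curvature of the manifold of $N$ landmarks in $\R^D$ depends on $N$. For integrable $C^2$ radial kernels that are positive definite in every dimension, three conditions are shown to be equivalent: the curvature is bounded above independently of $N$; it is bounded below independently of $N$; the Fourier transform of the kernel is doubling. In this case, which includes the Bessel kernels, the injectivity radius is uniformly bounded below, and the number of conjugate points on a geodesic is bounded in terms of its length alone. Positive curvature, averaged along a geodesic, is then essentially confined to a bounded number of directions. The Gaussian kernel behaves in the opposite way. Up to powers of $N$, its extreme curvatures are $\pm3^N$ and its injectivity radius is $3^{-N/2}$, in every dimension.
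\end{abstract}

\section{Introduction}
Configurations of landmarks are the usual finite-dimensional models of shapes in diffeomorphic matching~\cite{Younes}. A kernel $K$ on $\R^D$ makes the set $\cL^N(\R^D)$ of $N$-tuples of distinct points a Riemannian manifold, and shapes are compared along its geodesics. The number $N$ reflects only how finely a shape was sampled. One would therefore like the quantities that control the uniqueness and stability of geodesics not to deteriorate as $N$ grows.

Micheli, Michor and Mumford~\cite{MMM} expressed the sectional curvature of $\cL^N(\R^D)$ as a sum of four terms, and analyzed its sign when at most two landmarks carry momentum. They asked how common positive curvature is when all landmarks carry momentum, whether some ``index'' measures it, how the type of kernel matters, and what happens when points are very close. Their formula was extended to spaces of submanifolds in~\cite{MMM2}, and the curvature of two and three peakons was computed in~\cite{CK}. For general $N$, recent work has treated geodesic and stochastic completeness~\cite{HPS,HS}. We know of no earlier estimate of the curvature as a function of $N$.

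This paper turns the curvature formula into such estimates, valid for all configurations and all 2-planes. Theorem~\ref{th:class} identifies, in Schoenberg's class, the kernels whose curvature is bounded independently of $N$. Theorem~\ref{th:index} gives an index of the kind asked for in~\cite{MMM}. Theorem~\ref{th:gauss} finds the exact exponential growth rate for the Gaussian kernel.

The closest earlier results concern the diffeomorphism group itself. Its right-invariant $H^s$ metric is smooth and strong for $s>D/2+1$~\cite{BEK,BV}. The uniform curvature bound for Bessel kernels is a finite-dimensional counterpart of this fact, and Lemma~\ref{le:comm} is a Hilbert--Schmidt version of the commutator estimates behind it. Sectional curvatures of both signs were exhibited in~\cite{KLMP}. Fredholm theory~\cite{MP} shows that a geodesic segment has finitely many conjugate points, and \cite{BHMP} bounds their number for the generalized SQG metrics in terms of the initial velocity. Our count depends on the length only.

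Section~\ref{se:prel} fixes the notation, and Section~\ref{se:ric} rewrites the curvature formula as a Riccati equation. Section~\ref{se:class} contains the classification of kernels and Section~\ref{se:index} the index. Smooth kernels, and the Gaussian in particular, are treated in Section~\ref{se:gauss}.

\section{Riemannian Manifolds of Landmarks}\label{se:prel}
\subsection{Kernels}
Throughout, $K(x)=\gamma(|x|)$ is strictly positive definite, of class $C^2$ on $\R^D$, and smooth away from $0$. We put $\gamma_0=\gamma(0)$, $\kappa^2=-\Delta K(0)$ and $\kappa_0^2=-\gamma''(0)=\kappa^2/D$. In Sections~\ref{se:class} and~\ref{se:index} we also assume:

\smallskip\noindent{\bf (S)} $K(x)=\int_0^\infty e^{-t|x|^2}d\sigma(t)$ for a positive measure $\sigma$ with $\int(t^{-D/2}+t)\,d\sigma<\infty$.

\smallskip\noindent By Schoenberg's theorem~\cite{Sch}, these are exactly the integrable $C^2$ kernels whose profile $\gamma$ is positive definite in every dimension. For them
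\begin{equation}\label{spec}
K(x)=\int e^{i\xi\cdot x}k(\xi)\,d\xi,\qquad k(\xi)=\int(4\pi t)^{-D/2}e^{-|\xi|^2/4t}d\sigma(t),\qquad \int|\xi|^2k(\xi)\,d\xi=\kappa^2 .
\end{equation}
The function $k$ is continuous, positive, radial and decreasing, and we also write it as $k(r)$. It is \emph{doubling}, with constant $A$, if $k(r)\le A\,k(2r)$ for all $r\ge0$.

\subsection{The metric and its curvature}
We identify a covector $\alpha$ at $q=(q^1,\dots,q^N)$ with the vector-valued measure $\sum\alpha_a\delta_{q^a}$, and write $\la\alpha,f\ra$ for its value on a function. With $K^{ab}=K(q^a-q^b)$, the cometric is
\[
G(\alpha,\beta)=\sum_{a,b}K^{ab}\,\alpha_a\cdot\beta_b,\qquad \|\alpha\|^2=G(\alpha,\alpha).
\]
We use the same symbols for other distributions, such as derivatives of measures. The field $K*\alpha$ has norm $\|\alpha\|$ in the reproducing kernel Hilbert space $V$ of $K$, and its values at the landmarks form the tangent vector $\alpha^\sharp$. The values of any field $f$ at the landmarks form a tangent vector of norm
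\[
\|f\|_q=\sup\{\la\theta,f\ra:\theta\in T_q^*\cL^N,\ \|\theta\|=1\}\le\|f\|_V .
\]
The manifold is complete~\cite{HPS}. It contains $\cL^N(\R)$, with the same profile $\gamma$, as a totally geodesic submanifold, namely the fixed set of $O(D-1)$.

\begin{notation}
For $N\ge2$, let $\Lambda_N^+$ and $-\Lambda_N^-$ be the supremum and the infimum of the sectional curvature of $\cL^N(\R^D)$, and let $\iota_N$ be its injectivity radius. The coordinate derivatives of the cometric along tangent vectors $w,z$ are
\[
G_w(\alpha,\beta)=\sum_{a,b}(\alpha_a\cdot\beta_b)\,\nabla K^{ab}\cdot(w^a-w^b),\qquad
G_{wz}(\alpha,\beta)=\sum_{a,b}(\alpha_a\cdot\beta_b)\,\nabla^2K^{ab}(w^a-w^b,z^a-z^b).
\]
Their suprema over all $q\in\cL^N$ and all arguments of norm one are $B_1=B_1(N)$ and $B_2=B_2(N)$. The \emph{force} $F$ and the \emph{landmark derivative} $\cD$ of~\cite{MMM} are defined by
\[
\la F(\alpha,\beta),w\ra=\tfrac12G_w(\alpha,\beta),\qquad \la\eta,\cD(\alpha,\beta)\ra=G_{\alpha^\sharp}(\beta,\eta).
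\]
\end{notation}

Let $u=K*\alpha$ and $v=K*\beta$. By \cite[Theorem~9]{MMM}, the numerator of the sectional curvature of $\alpha^\sharp\wedge\beta^\sharp$ is $R(\alpha,\beta)=R_1+R_2+R_3+R_4$, where
\begin{equation}\label{mario}
\begin{aligned}
R_1&=\tfrac12G_{vv}(\alpha,\alpha)+\tfrac12G_{uu}(\beta,\beta)-G_{uv}(\alpha,\beta),\\
R_2&=\la F(\beta,\beta),\cD(\alpha,\alpha)\ra+\la F(\alpha,\alpha),\cD(\beta,\beta)\ra-\la F(\alpha,\beta),\cD(\alpha,\beta)+\cD(\beta,\alpha)\ra,\\
R_3&=\|F(\alpha,\beta)\|^2-G\big(F(\alpha,\alpha),F(\beta,\beta)\big),\\
R_4&=-\tfrac34\|\cD(\alpha,\beta)-\cD(\beta,\alpha)\|_q^2 .
\end{aligned}
\end{equation}
Suppose that $\alpha,\beta$ are scalar measures times $e_1$, regard $u,v$ as scalar functions, and let a prime denote $\partial_1$. Expanding the differences gives
\begin{equation}\label{scalar}
\begin{gathered}
F(\alpha,\beta)=\tfrac12(\beta\nabla u+\alpha\nabla v),\qquad \cD(\alpha,\beta)=\big(uv'-K*(u\beta)'\big)e_1,\\
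R_1=\la v\alpha-u\beta,\,vu''-uv''\ra+\|(v\alpha)'\|^2+\|(u\beta)'\|^2-G\big((v\alpha)',(u\beta)'\big)-G\big((u\alpha)',(v\beta)'\big).
\end{gathered}
\end{equation}
Since only differences of values enter, a constant may be subtracted from $u$ in~\eqref{scalar}.

\section{Curvature along a Geodesic}\label{se:ric}
A geodesic $q(t)$ with momentum $p(t)$ satisfies $\dot q=p^\sharp$ and $\dot p=-F(p,p)$. Let $\cR(t)=R(\,\cdot\,,\dot q)\dot q$ be its Jacobi operator. For $\eta\in(\R^D)^N$ let $f_\eta(q)=\sum\eta_a\cdot q^a$. Define symmetric operators on $T_{q(t)}\cL^N$ by
\[
g(Sw,z)=\Hess f_{p(t)}(w,z),\qquad g(Qw,z)=\tfrac12G_{wz}(p,p),
\]
where $\Hess$ is the Riemannian Hessian. The next statement is Bochner's classical identity, applied to these linear functions.

\begin{proposition}\label{pr:riccati}
Along every geodesic,
\begin{equation}\label{riccati}
\cR=Q-S^2-\nabla_tS .
\end{equation}
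Moreover, for $w=\beta^\sharp$,
\begin{equation}\label{hess}
\Hess f_\eta(w,w)=G_w(\beta,\eta)-\tfrac12G_{\eta^\sharp}(\beta,\beta).
\end{equation}
In particular $\|S\|\le\frac32B_1$ along geodesics of unit speed.
\end{proposition}
\begin{proof}
Let $f=f_{p(t)}$ and $h=\partial_tf+\frac12\|df\|^2$. The equation for $\dot p$ says that $dh=0$ at $q(t)$. So the Riemannian Hessian of $h$ at that point is its coordinate Hessian, which is $Q$. On the other hand,
\[
\Hess(\tfrac12\|df\|^2)=(\Hess f)^2+\nabla_{\nabla f}\Hess f+R(\,\cdot\,,\nabla f)\nabla f
\]
for every function $f$, and here $\nabla f=\dot q$. Adding $\Hess\partial_tf$ gives~\eqref{riccati}. A geodesic with momentum $\beta$ has $\ddot q=\cD(\beta,\beta)-F(\beta,\beta)^\sharp$, and pairing this with $\eta$ gives~\eqref{hess}.
\end{proof}

\begin{proposition}\label{pr:bounds}
Let $\Lambda=2B_2+6B_1^2$. Then $\Lambda_N^\pm\le\Lambda$ and $\iota_N\ge\min\{\pi/\sqrt\Lambda,\ 1/(4B_1)\}$.
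\end{proposition}
\begin{proof}
For orthonormal $\alpha,\beta$ the four terms of~\eqref{mario} are bounded in absolute value by $2B_2$, $2B_1^2$, $\frac12B_1^2$ and $3B_1^2$.

Let $q(t)$ be a geodesic of unit speed, $\eta=p(0)$, and $\phi(t)=f_\eta(q(t))$, so that $\phi'(0)=1$. The norm of $\eta$ at $q(t)$ is at most $e^{B_1t/2}$. By~\eqref{hess}, $\phi'(t)\ge1-3(e^{B_1t/2}-1)$, which is positive for $t\le1/(2B_1)$. Hence every geodesic loop is longer than $1/(2B_1)$. By Klingenberg's lemma, the injectivity radius is at least the minimum of $\pi/\sqrt\Lambda$ and half the infimal length of geodesic loops.
\end{proof}

\section{Kernels with Uniformly Bounded Curvature}\label{se:class}
\begin{theorem}\label{th:class}
Let $D\ge1$ and let $K$ satisfy {\rm(S)}. The following are equivalent:
\[
\text{\rm(a) $k$ is doubling;}\qquad\text{\rm(b) }\sup_N\Lambda_N^+<\infty;\qquad\text{\rm(c) }\sup_N\Lambda_N^-<\infty .
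\]
If they hold, then $\Lambda_N^\pm\le C\kappa^2$ and $\iota_N\ge1/(C\kappa)$ for all $N$, where $C$ depends only on $D$ and the doubling constant.
\end{theorem}

\begin{remarks}
The Bessel kernels, for which $k$ is a multiple of $(1+c^2r^2)^{-s}$, satisfy (S) and (a) for every real $s>D/2+1$. A doubling $k$ has a polynomial lower bound, so (a) fails whenever $K$ is smooth. Thus the curvature is unbounded in both directions for finite sums of Gaussians. The same holds for the Cauchy kernel $(1+|x|^2)^{-1}$ in every dimension, by restriction to $\cL^N(\R)$.

For $D\ge3$ the hypothesis $K\in C^2$ cannot be dropped. By \cite[\S5.3]{MMM}, two landmarks at distance $\rho$ have a 2-plane of curvature $-2\gamma'/\rho-\gamma'^2/(2(\gamma_0-\gamma))$. Mixtures of Gaussians satisfy $\gamma_0-\gamma\ge-\rho\gamma'/2$. So this curvature is at least $-\gamma'(\rho)/\rho$, which tends to $\infty$ as $\rho\to0$ if $K\notin C^2$.
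\end{remarks}

\subsection{Doubling kernels}
In this subsection the constants in $\lesssim$ depend only on $D$ and the doubling constant. The next lemma and Proposition~\ref{pr:bounds} show that (a) implies (b), (c) and the stated bounds.

\begin{lemma}\label{le:comm}
If $k$ is doubling, then $B_1\lesssim\kappa$. For unit covectors $\alpha,\beta$, the form $(w,z)\mapsto G_{wz}(\alpha,\beta)$ on $T_q\cL^N$ has Hilbert--Schmidt norm $\lesssim\kappa^2$, so $B_2\lesssim\kappa^2$. For $\alpha=\beta$ its trace is also $\lesssim\kappa^2$ in absolute value.
\end{lemma}
\begin{proof}
Put $\hat\alpha(\xi)=\sum\alpha_ae^{-i\xi\cdot q^a}$, and let $\mathsf a(\xi)=|\hat\alpha(\xi)|k(\xi)^{1/2}$ and $\mathsf b(\xi)=|\hat\beta(\xi)|k(\xi)^{1/2}$. These are even functions of $L^2$ norm one. The function $\omega=|\xi|k^{1/2}$ has $L^2$ norm $\kappa$. A tangent vector $w=\theta^\sharp$ is the restriction of $\int e^{i\zeta\cdot x}k^{1/2}W\,d\zeta$ with $W=k^{1/2}\hat\theta$, and $w\mapsto W$ is an isometry into $L^2$.

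Let $m_1=\xi k$ and $m_2=\xi\otimes\xi\,k$, and write $\Delta_\zeta m(\xi)=m(\xi+\zeta)-m(\xi)$. Differentiating~\eqref{spec} gives $|\xi|^j|\nabla^jk(\xi)|\lesssim k(\xi/2)\lesssim k(\xi)$ for $j\le2$. Hence
\begin{equation}\label{symbol}
|\nabla m_1|\lesssim k,\qquad|\nabla m_2|\lesssim|\xi|k,\qquad|\nabla^2m_2|\lesssim k .
\end{equation}

\noindent$\bullet$ {\it The first derivative.} Insert the Fourier integrals of $\nabla K$ and $w$ into $G_w$. With $\eta=\xi+\zeta$ this gives
\[
|G_w(\alpha,\beta)|\le\iint\mathsf a(\eta)\,\mathsf b(\xi)\,|W(\zeta)|\,s_1\,d\xi\,d\zeta,\qquad
s_1=|\Delta_\zeta m_1(\xi)|\Big(\frac{k(\zeta)}{k(\xi)k(\eta)}\Big)^{1/2}.
\]
By symmetry assume $|\xi|\le|\eta|$. If $|\zeta|\le|\eta|/2$, then $s_1\lesssim\omega(\zeta)$ by~\eqref{symbol}. Otherwise $k(\zeta)\lesssim k(\eta)\le k(\xi)$, and $s_1\lesssim\omega(\xi)+\omega(\eta)$. The Cauchy--Schwarz inequality now gives $B_1\lesssim\kappa$.

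\noindent$\bullet$ {\it The second derivative.} In the same way, $G_{wz}(\alpha,\beta)$ is the restriction of a bilinear form on $L^2$ whose kernel is bounded by $\int\mathsf a(\eta)\mathsf b(\xi)s_2\,d\xi$, where now $\eta=\xi+\zeta+\zeta'$ and
\[
s_2=|\Delta_\zeta\Delta_{\zeta'}m_2(\xi)|\Big(\frac{k(\zeta)k(\zeta')}{k(\xi)k(\eta)}\Big)^{1/2}.
\]
We claim that
\begin{equation}\label{s2}
s_2\lesssim\omega(\zeta)\omega(\zeta')+\big(\omega(\zeta)+\omega(\zeta')\big)\big(\omega(\xi)+\omega(\eta)\big)+\omega(\xi+\zeta)^2+\omega(\xi+\zeta')^2 .
\end{equation}
First observe that, for all $y$ and $\zeta$,
\begin{equation}\label{onediff}
|\Delta_\zeta m_2(y)|\,\big(k(\zeta)/k(y)\big)^{1/2}\lesssim\omega(\zeta)\omega(y)+\omega(y+\zeta)^2 .
\end{equation}
For $|\zeta|\le|y|/2$ this follows from~\eqref{symbol}. For $|\zeta|>|y|/2$, bound the two values of $m_2$ separately and use $k(\zeta)\lesssim k(y)$.

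Now let $r=\max(|\xi|,|\eta|)$. If $|\zeta|,|\zeta'|\le r/4$, then \eqref{symbol} gives $s_2\lesssim\omega(\zeta)\omega(\zeta')$. Otherwise we may assume $|\zeta'|>r/4$, so that $k(\zeta')\lesssim\min(k(\xi),k(\eta))$. Write $\Delta_\zeta\Delta_{\zeta'}m_2(\xi)=-\Delta_{-\zeta}m_2(\eta)-\Delta_\zeta m_2(\xi)$ and apply~\eqref{onediff} to both terms. This proves~\eqref{s2}.

Each term of~\eqref{s2} contributes at most $\kappa^2$ to the norm of the kernel in $L^2(d\zeta\,d\zeta')$. For the first term this is clear. The term $\omega(\zeta)\omega(\xi)$ contributes at most $\|\omega\|_2\|\mathsf a\|_2\|\omega\mathsf b\|_1$ by Minkowski's inequality, and the three analogous terms are treated alike. The term $\omega(\xi+\zeta)^2$ gives $\int\omega(y)^2\mathsf a(y+\zeta')\mathsf b(y-\zeta)\,dy$, a superposition of unit vectors with total weight $\kappa^2$. The last term is symmetric to it.

\noindent$\bullet$ {\it The trace.} Summing $w^a\otimes w^b$ over an orthonormal basis gives $K^{ab}\,\mathbb I_D$. So the trace equals
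\[
2\sum_{a,b}(\alpha_a\cdot\alpha_b)(\gamma_0-K^{ab})\Delta K^{ab}=\int|\hat\alpha(\xi)|^2\int k(\zeta)\big[\omega^2(\xi+\zeta)+\omega^2(\xi-\zeta)-2\omega^2(\xi)\big]d\zeta\,d\xi .
\]
For $|\zeta|\le|\xi|/2$ the bracket is $O(|\zeta|^2k(\xi))$. For $|\zeta|>|\xi|/2$ we have $k(\zeta)\lesssim k(\xi)$ and $k(\zeta)\omega^2(\xi)\le4\omega^2(\zeta)k(\xi)$. The inner integral is therefore $O(\kappa^2k(\xi))$.
\end{proof}

\subsection{Kernels that are not doubling}
Assume that $k$ is not doubling. We complete the proof of Theorem~\ref{th:class} by finding planes of arbitrarily large curvature of either sign. The momenta will be wave packets on a lattice, with frequency near a point where $k$ drops steeply. The constants in $\lesssim$ and $\approx$ now depend only on $K$ and $D$. There are {\bf four steps}.

\medskip\noindent{\bf 1. The frequency and the lattice.}
Let $M(r)=-rk'(r)/k(r)$. By~\eqref{spec}, $k$ is log-convex as a function of $r^2$, so $M(r)/r^2$ is nonincreasing. With $M_j=M(2^j)$ it follows that
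\[
M_j\lesssim4^j,\qquad \tfrac14M_{j+1}\le M(r)\le4M_j\quad(2^j\le r\le2^{j+1}).
\]
Since $k$ is not doubling, the sequence $M_j$ is unbounded. For a large $j$ with $M_{j+1}\ge M_j$ put
\[
\lambda=\tfrac32\,2^j,\quad M=M_j,\quad\eps=\min(1,\lambda/M),\quad k_0=k(\lambda),\quad
\Omega=\{|\xi_1|\le4\eps,\ |\xi_i|\le4\ (i\ge2)\}.
\]
Then $M/4\le M(r)\le4M$ on $[\frac23\lambda,\frac43\lambda]$, and $1/\lambda\lesssim\eps$. On $\lambda e_1+\Omega$ we have $|\xi|=\lambda+O(\eps)$, and hence $k\approx k_0$. Also $\lambda^2k_0\to0$ as $\lambda\to\infty$, because $k$ is monotone and has a finite second moment.

Let $k_P(\xi)=\sum_{n\in\Z^D}k(\xi+Pn)$. We claim that there is a sequence of choices with $\lambda,M\to\infty$, and with $P=3\lambda$ or $P\ge10\lambda$, such that
\begin{align}
\sum_{n\ne0}\lambda^{-2}|\xi+Pn|^2\,k(\xi+Pn)&\le k_0/M&&\text{on }\lambda e_1+\Omega,\label{alias}\\
\lambda^2k_0^2\lesssim k_P&\lesssim k_0&&\text{on }2\lambda e_1+\Omega.\label{double}
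\end{align}

If $M_j\to\infty$, take any large $j$ with $M_{j+1}\ge M_j$, and $P=3\lambda$. For $r\ge\frac43\lambda$ we have $k(r)\le k_0(\frac34)^{M/4}(4\lambda/3r)^{D+3}$, while $|\xi+Pn|\ge\frac32\lambda|n|$ in~\eqref{alias}. This proves~\eqref{alias}. Modulo $P$, the box $2\lambda e_1+\Omega$ is $-(\lambda e_1+\Omega)$, where $k_P\approx k_0$. This proves~\eqref{double}.

Otherwise, for each large $L$ there are infinitely many $j$ with $M_j\le L<M_{j+1}$. For these, $L/4\le M\le L$ and $k(3\lambda)\ge e^{-CL}k_0$, which exceeds $\lambda^2k_0^2$ once $j$ is large. Fix such a $j$ and let $P\to\infty$. The sum $\sum_{n\ne0}|\xi+Pn|^2k(\xi+Pn)$ tends to $0$ uniformly on bounded sets, again by monotonicity and the finite second moment. So \eqref{alias} and~\eqref{double} hold for large $P$. Now let $L\to\infty$.

In both cases $k_P\approx k_0$ on $\lambda e_1+\Omega$ and $k_P\approx1$ on $\Omega$. Along the sequence,
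\begin{equation}\label{large}
M\eps=\min(M,\lambda)\to\infty,\qquad M^2\eps^3\gtrsim\min(M^2,\lambda)\to\infty .
\end{equation}

\noindent{\bf 2. The covectors.}
Let $h=2\pi/P$, $\Gamma=h\Z^D$ and $T=\R^D/P\Z^D$. Regard a real sequence $\alpha$ on $\Gamma$ as the covector $h^D\sum\alpha(x)\delta_x\,e_1$, and give $\ell^2(\Gamma)$ the weight $h^D$. Let $m_P$ be the periodization of $m_1=\xi k$. For $x\in\Gamma$,
\[
\|\alpha\|^2=\int_T|\hat\alpha|^2k_P,\qquad u(x)=\int_Te^{i\xi\cdot x}k_P\,\hat\alpha,\qquad\nabla u(x)=i\int_Te^{i\xi\cdot x}m_P\,\hat\alpha .
\]
If $f(x)=\int_Te^{i\xi\cdot x}\tilde f$ on $\Gamma$, then the Cauchy--Schwarz inequality gives, for every finite $q\subset\Gamma$,
\begin{equation}\label{interp}
\|f\|_q^2\le\int_T|\tilde f|^2/k_P .
\end{equation}
For fixed $P$, the periodization of $(1+|\xi|^2)k$ is bounded and $k_P$ is bounded below. If we truncate $\alpha\in\ell^2(\Gamma)$ to larger and larger balls, then $\alpha,u,\nabla u,u''$ converge in $\ell^2(\Gamma)$ and their products converge in $\ell^1(\Gamma)$. Consequently $R_1,R_2,R_3$ converge, as does the bound for $R_4$ used below. We may thus compute with infinite sequences.

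Fix a small $\delta>0$ and let $\Pi=\{|\xi_1|\le\delta\eps,\ |\xi_i|\le\delta\ (i\ge2)\}$ and $\Pi_s=(\lambda+s)e_1+\Pi$. For $s\in\{0,\eps\}$ and $z\in\{1,i\}$ define a real sequence $\alpha^{s,z}$ by
\[
\hat\alpha^{s,z}=(k_0|\Pi|)^{-1/2}\big(z\,\mathbf 1_{\Pi_s}+\bar z\,\mathbf 1_{-\Pi_s}\big)\quad\text{on }T.
\]
These four covectors are orthogonal and have norms $\approx1$. Let $\alpha=\alpha^{s,z}$ and $\beta=\alpha^{s',z'}$.

\medskip\noindent{\bf 3. Reduction to $R_3$.}
The $\ell^2$ norms of $\alpha,\beta$ are $\lesssim k_0^{-1/2}$. By~\eqref{alias}, the derivatives of $u,v$ of order $r\le2$ are $\lesssim\lambda^rk_0^{1/2}$, both in $\ell^2(\Gamma)$ and in $\ell^\infty(\Gamma)$. So the measures $u\alpha,u\beta,v\alpha,v\beta$ have total variation $O(1)$, and their first derivatives have norm $O(1)$. The forces have total variation $O(\lambda)$. Let $\Phi$ be the largest norm of the three forces. Since $\lambda^2k_0\to0$, formula~\eqref{scalar} gives $R_1=O(1)$ and $R_2=O(1+\Phi)$.

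The sequence $uv'-vu'$ has $\ell^2$ norm $O(\lambda k_0)$, and its spectrum lies in $\Omega\cup\pm(2\lambda e_1+\Omega)$. By \eqref{double} and~\eqref{interp}, $\|uv'-vu'\|_q=O(1)$. Hence $R_4=O(1)$, and
\begin{equation}\label{reduce}
R(\alpha,\beta)=R_3+O(1+\Phi).
\end{equation}

\noindent{\bf 4. The force.}
The Fourier transform of $F(\alpha,\beta)$ is
\[
\hat F(\zeta)=\frac i2\int_T\big(m_P(\xi)+m_P(\zeta-\xi)\big)\,\hat\alpha(\zeta-\xi)\,\hat\beta(\xi)\,d\xi .
\]
On $\pm(2\lambda e_1+\Omega)$ it is $O(\lambda)$. By~\eqref{double}, this part of $F$ has squared norm $O(\lambda^2k_0)=O(1)$. The rest, $F^0$, is orthogonal to it and has spectrum in $\Omega$. Since $m_P$ is odd,
\begin{equation}\label{F0}
\hat F^0(\zeta)=\frac i2\big(\bar zz'I_{ss'}(\zeta)-z\bar z'I_{ss'}(-\zeta)\big),\qquad
I_{ss'}(\zeta)=\frac1{k_0|\Pi|}\int_{\Pi_{s'}\cap(\zeta+\Pi_s)}\big(m_P(\xi)-m_P(\xi-\zeta)\big)d\xi .
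\end{equation}
We have $\nabla m_1(y)=k(y)\big(\mathbb I_D-M(|y|)\,y\otimes y/|y|^2\big)$. For $|y|\ge\lambda$ its size is $\lesssim M\lambda^{-2}|y|^2k(y)$. By~\eqref{alias}, the terms $n\ne0$ therefore add only $O(k_0)$ to $\nabla m_P$ on the convex hull of $\Pi_0\cup\Pi_\eps$. On this hull $y/|y|=e_1+O(\delta/\lambda)$, and in~\eqref{F0} we have $|\zeta|\lesssim\eps+\delta$. Using $1/\lambda\lesssim\eps$ and~\eqref{large} we find, far enough along the sequence,
\[
m_P(\xi)-m_P(\xi-\zeta)=-k_0M\big(c(\xi,\zeta)\,\zeta_1e_1+O(\delta^2\eps)\big),\qquad c(\xi,\zeta)\approx1 .
\]
The domain of integration in~\eqref{F0} is empty unless $\zeta\in(s'-s)e_1+2\Pi$. It has measure at least $2^{-D}|\Pi|$ if $\zeta\in(s'-s)e_1+\Pi$. Put $X^2=M^2\eps^2|\Pi|=(2\delta)^DM^2\eps^3$, which tends to $\infty$. For small $\delta$ we obtain, with constants independent of $\delta$,
\[
\|I_{ss}\|_{L^2}\approx\delta X,\qquad\|I_{0\eps}\|_{L^2}\approx X .
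\]
Moreover $I_{ss}$ is odd, and the support of $I_{0\eps}$ is disjoint from its reflection. In particular $\Phi\lesssim1+X$.

For $(\alpha,\beta)=(\alpha^{0,1},\alpha^{0,i})$, formula~\eqref{F0} gives $F^0(\alpha,\beta)=0$ and $F^0(\alpha,\alpha)=F^0(\beta,\beta)$. Hence $R_3\le-c\,\delta^2X^2+O(1)$ with $c>0$. For $(\alpha,\beta)=(\alpha^{0,1},\alpha^{\eps,1})$ it gives $R_3\ge(c-C\delta^2)X^2-O(1)$. Fix $\delta$ with $C\delta^2<c/2$. By~\eqref{reduce}, the curvature of the first plane tends to $-\infty$ and that of the second to $+\infty$. Theorem~\ref{th:class} is proved.\qed

\section{An Index for Positive Curvature}\label{se:index}
In~\eqref{riccati} the term $-S^2$ is nonpositive, and $\nabla_tS$ is the derivative of a bounded operator. On average, positive curvature can come only from $Q$, which is small in all but a few directions by Lemma~\ref{le:comm}.

\begin{theorem}\label{th:index}
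Let $K$ satisfy {\rm(S)}, with $k$ doubling. There is a constant $C$, depending only on $D$ and the doubling constant, such that the following hold for every $N$ and every geodesic of unit speed in $\cL^N(\R^D)$.
\begin{itemize}
\item[\rm(a)] The number of points in $(0,\ell]$ conjugate to $q(0)$, counted with multiplicity, is at most $C(\kappa\ell)^4e^{C\kappa\ell}$.
\item[\rm(b)] In a parallel frame, the $j$-th largest eigenvalue of $\frac1\ell\int_0^\ell\cR\,dt$ is at most $C\kappa^2/\sqrt j+C\kappa/\ell$.
\item[\rm(c)] $\limsup_{\ell\to\infty}\frac1\ell\int_0^\ell\Ric(\dot q,\dot q)\,dt\le C\kappa^2$.
\end{itemize}
In contrast, for $D\ge2$ and $N\ge4$ there is a geodesic for which the upper limit in {\rm(c)} is at most $(C-N/16)\kappa^2$.
\end{theorem}

Theorem~\ref{th:class} alone would allow a number of order $N$ in both (a) and (c).

\begin{proof}
We work in a parallel frame. By Proposition~\ref{pr:riccati} and Lemma~\ref{le:comm}, $\|S\|\lesssim\kappa$, $\|Q\|_{HS}\lesssim\kappa^2$ and $|\tr Q|\lesssim\kappa^2$.

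(a) By the Morse index theorem, the number in question is the largest dimension of a space of fields $J$, vanishing at both ends, on which the index form is nonpositive. By~\eqref{riccati} and an integration by parts, the index form is
\[
\int_0^\ell\big(|\dot J|^2-\cR J\cdot J\big)dt=\int_0^\ell\big(|\dot J-SJ|^2-QJ\cdot J\big)dt .
\]
We count as in the Birman--Schwinger principle. Put $Y=\dot J-SJ$. Then $J(t)=\int_0^tU(t,s)Y(s)\,ds$, where the propagator $U$ has norm at most $e^{C\kappa\ell}$. The index form becomes $\|Y\|^2-(\mathcal TY,Y)$, where $\mathcal T$ is the self-adjoint operator on $L^2([0,\ell],\R^{ND})$ with kernel
\[
\mathcal T(s,s')=\int_{\max(s,s')}^\ell U(t,s)^*Q(t)\,U(t,s')\,dt .
\]
The dimension is at most the number of eigenvalues of $\mathcal T$ that are $\ge1$. This is at most $\|\mathcal T\|_{HS}^2\lesssim\ell^4\kappa^4e^{4C\kappa\ell}$.

(b) By~\eqref{riccati}, $\frac1\ell\int\cR\le\frac1\ell\int Q+C\kappa/\ell$. The $j$-th largest eigenvalue of a symmetric operator is at most $j^{-1/2}$ times its Hilbert--Schmidt norm.

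(c) Taking traces gives
\begin{equation}\label{ricci}
\Ric(\dot q,\dot q)=\tr Q-\|S\|_{HS}^2-\tfrac d{dt}\tr S ,
\end{equation}
and $\tr S$ is bounded for fixed $N$.

For the last assertion, place $q^1,q^2$ at $\mp\frac\rho2e_1$ with momenta $\pm(2(\gamma_0-\gamma(\rho)))^{-1/2}e_1$. Place the other landmarks on the segment between them, with zero momentum. This configuration persists along the geodesic, which has unit speed, and $\dot\rho=-(2(\gamma_0-\gamma(\rho)))^{1/2}\sim-\kappa_0\rho$. Let $u=K*p$. Since $\tr S$ is the Riemannian divergence of $p^\sharp$,
\[
\tr S=\sum_a(\operatorname{div}u)(q^a)-\frac D2\,\frac d{dt}\log\det(K^{ab}).
\]
As $\rho\to0$, each $(\operatorname{div}u)(q^a)$ tends to $-\kappa_0$. Hadamard's inequality, applied to $\delta_{q^1}$ and the differences $\delta_{q^a}-\delta_{q^1}$, gives $\det(K^{ab})\le\gamma_0(\kappa_0\rho)^{2(N-1)}$. The time average of $\tr S$ therefore has lower limit at least $(D(N-1)-N)\kappa_0\ge DN\kappa_0/4$. Now use $\|S\|_{HS}^2\ge(\tr S)^2/(ND)$ and Jensen's inequality in~\eqref{ricci}.
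\end{proof}

\section{Smooth Kernels and the Gaussian}\label{se:gauss}
\subsection{Merging landmarks}\label{se:merge}
In this subsection $K$ is smooth and (S) is not assumed. Merging landmarks behave like jets, an idea that appears in~\cite{CEHJM,JS}. We need the following version, for $D=1$.

Let $E_n$ be the space of distributions of order at most $n$ supported at $0$. The form $G$ is positive definite on $E_n$, since the spectral measure of $K$ has infinite support. For $\alpha\in E_n$, let $\alpha_\eps$ be the measure on $\{0,\eps,\dots,n\eps\}$ that agrees with $\alpha$ on polynomials of degree at most $n$. It is a fixed combination of divided differences, so $\la\alpha_\eps,f\ra$ extends smoothly to $\eps=0$ for smooth $f$.

Use polynomials $\varphi$ of degree at most $n$ as linear coordinates on $\cL^{n+1}(\R)$, by placing the landmarks at $\varphi(0),\varphi(\eps),\dots,\varphi(n\eps)$. The cometric is then
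\[
(\alpha,\beta)\mapsto\big\la\alpha_\eps\otimes\beta_\eps,\ K(\varphi(x)-\varphi(y))\big\ra,\qquad\alpha,\beta\in E_n .
\]
As $\eps\to0$, these metrics converge in $C^\infty$ on compact subsets of $\mathcal J_n=\{\varphi:\varphi'(0)>0\}$. The limit metric is homogeneous under translations and reparametrizations of jets, and so it is complete. Pushing forward by $\varphi-\varphi(0)$ identifies each cotangent space with $(E_n,G)$. By continuity, the curvature of $\mathcal J_n$ at every point is given by \eqref{mario} and~\eqref{scalar}, with $\|\cdot\|_q$ the norm dual to $E_n$. Every sectional curvature of $\mathcal J_n$ is a limit of sectional curvatures of $\cL^{n+1}(\R)$.

\begin{proposition}\label{pr:smooth}
For every smooth kernel and every $D$, we have $\Lambda_N^-\ge\big((N-3)\gamma_0^{-1/2}\sup|\gamma'|-\kappa_0\big)^2$ whenever the expression in parentheses is positive.
\end{proposition}
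\begin{proof}
We may take $D=1$. Let $\Lambda=\max(\Lambda_N^-,0)$, and consider a geodesic of unit speed on which only $q^1$ has momentum. Then $Q=0$ at all times, so $\nabla_tS+S^2\le\Lambda$ by~\eqref{riccati}. For a parallel unit field $E$, the function $s=g(SE,E)$ satisfies $\dot s+s^2\le\Lambda$ on all of $\R$. As in Green's lemma~\cite{Green}, this forces $|s|\le\sqrt\Lambda$, because otherwise $s$ would blow up in finite time. Put $q^1=0$. By~\eqref{hess}, for every unit covector $\beta$ and $v=K*\beta$,
\begin{equation}\label{green}
\big|v(0)v'(0)+\la\beta,K'v-Kv'\ra\big|\le\sqrt{\gamma_0\Lambda}.
\end{equation}
Let the other $N-1$ landmarks merge at $x_0\ne0$, and put $n=N-2$. In the limit, \eqref{green} holds for unit distributions $\beta$ of order $n$ at $x_0$. Choose $\beta$ orthogonal to those of lower order. Then $v$ vanishes to order $n$ at $x_0$, while $\la\beta,v\ra=1$ and $\la\beta,v'\ra=0$. Hence $\la\beta,K'v\ra=K'(x_0)$ and $\la\beta,Kv'\ra=nK'(x_0)$. Finally, $|v(0)v'(0)|\le\gamma_0^{1/2}\kappa_0$.
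\end{proof}

For the Gaussian kernel the growth is much faster.

\begin{theorem}\label{th:gauss}
Let $K(x)=e^{-|x|^2/2}$ and $D\ge1$. There is a constant $C=C(D)$ such that, for all $N\ge C$,
\[
N^{-C}3^N\le\Lambda_N^\pm\le N^C3^N,\qquad N^{-C}3^{-N/2}\le\iota_N\le N^C3^{-N/2}.
\]
\end{theorem}

From now on $K$ is this kernel, and $O^*(\cdot)$ denotes a bound up to a factor $N^C$.

\subsection{Upper bounds for the curvature}
Let $\mu$ be the standard Gaussian measure, so that $\|\theta\|^2=\int|\hat\theta|^2d\mu$. If $\theta$ has $N$ atoms, then $\hat\theta$ is an exponential sum with $N$ terms. We need an inequality of Tur\'an type for such sums, with the exact exponential rate; see~\cite{Erd} for related inequalities. Put $L_N(y)=\sum_{j=0}^{N-1}\binom N{j+1}y^j/j!$.

\begin{lemma}\label{le:turan}
If $\theta$ is a complex measure on $\R^D$ with at most $N$ atoms, then for all $s\in\R^D$,
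\[
\int|\hat\theta(\xi)|^2e^{s\cdot\xi}\,d\mu\le e^{|s|^2/2}L_N(|s|^2)\int|\hat\theta(\xi)|^2\,d\mu .
\]
\end{lemma}
\begin{proof}
By integrating first along lines parallel to $s$, we may take $D=1$. Since $L_N$ increases with $N$, we may assume that there are exactly $N$ atoms $x_1,\dots,x_N$. Let $A_f$ be the matrix with entries $\int e^{i(x_a-x_b)\xi}f(\xi)\,d\mu$, and take $f(\xi)=e^{s\xi}$. The ratio of the two integrals is at most $\tr(A_1^{-1}A_f)$. Andr\'eief's identity reads
\[
\det(A_1+tA_f)=\frac1{N!}\int|\det(e^{ix_a\xi_b})|^2\prod_b(1+tf(\xi_b))\,d\mu(\xi_b).
\]
Let $X$ and $\Xi$ be the diagonal matrices with entries $x_a$ and $\xi_b$. The Harish-Chandra--Itzykson--Zuber formula~\cite{IZ} states that
\[
\det(e^{ix_a\xi_b})=c_N\prod_{a<b}(x_a-x_b)(\xi_a-\xi_b)\int_{U(N)}e^{i\tr(U^*XU\Xi)}dU .
\]
Let $H$ be a random Hermitian matrix with density proportional to $e^{-\tr H^2/2}$. Let $Z=U_1^*XU_1-U_2^*XU_2$, where $U_1,U_2$ are independent Haar unitaries. Differentiate Andr\'eief's identity at $t=0$, apply Weyl's integration formula, and then shift the Gaussian integral from $H$ to $H+iZ$. This gives
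\[
\tr(A_1^{-1}A_f)=\frac{\mathbb E\big[e^{i\tr ZH}\tr e^{sH}\big]}{\mathbb E\,e^{i\tr ZH}}
=\frac{\mathbb E\big[e^{-\tr Z^2/2}\,\tr e^{s(H+iZ)}\big]}{\mathbb E\,e^{-\tr Z^2/2}} .
\]
The Lie product formula and H\"older's inequality for Schatten norms give $|\tr e^{s(H+iZ)}|\le\tr e^{sH}$. So the ratio is at most $\mathbb E\tr e^{sH}$, which is known to equal $e^{s^2/2}L_N(s^2)$~\cite{HT}.
\end{proof}

\begin{lemma}\label{le:mult}
Let $\theta$ be a scalar measure with at most $N$ atoms and $w$ a scalar function in $V$. The derivatives of $\theta$ of order at most two have norm $O^*(1)\|\theta\|$, and $\|w\theta\|=O^*(3^{N/2})\|w\|_V\|\theta\|$.
\end{lemma}
\begin{proof}
The first claim follows from Lemma~\ref{le:turan} with $s=\pm N^{-1/2}e_i$, since $L_N(1/N)\le eN$ and $\xi_i^{2r}\le(2r)!\,N^r\cosh(\xi_i/\sqrt N)$.

The kernel $\|w\|_V^2K(x-y)-w(x)w(y)$ is positive semidefinite. By Schur's product theorem,
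\[
\|w\theta\|^2\le\|w\|_V^2\iint K(x-y)^2\,d\theta(x)\,d\theta(y)=\|w\|_V^2\,2^{-D/2}\int|\hat\theta|^2e^{|\xi|^2/4}d\mu .
\]
Insert $e^{|\xi|^2/4}=\pi^{-D/2}\int e^{s\cdot\xi-|s|^2}ds$ and apply Lemma~\ref{le:turan}. The right side is then at most $\rho_N\|w\|_V^2\|\theta\|^2$, where $\rho_N=\int L_N(|s|^2)\,d\mu(s)$. From $\sum_NL_N(y)z^{N-1}=(1-z)^{-2}e^{yz/(1-z)}$ we get
\[
\sum_{N\ge1}\rho_Nz^{N-1}=(1-z)^{D/2-2}(1-3z)^{-D/2}\qquad(0\le z<\tfrac13).
\]
Taking $z=N/(3N+3)$ shows that $\rho_N\le CN^{D/2}3^N$.
\end{proof}

Expand the differences in $G_w(\alpha,\beta)$ and $G_{wz}(\alpha,\beta)$. Each resulting term is the $G$-product of two distributions built from components of $\alpha$ and $\beta$. It involves one multiplication and one derivative in the first case, and two of each in the second. Multiplication does not increase the number of atoms, so Lemma~\ref{le:mult} gives
\begin{equation}\label{B12}
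B_1=O^*(3^{N/2}),\qquad B_2=O^*(3^N).
\end{equation}
Proposition~\ref{pr:bounds} now yields the upper bound for $\Lambda_N^\pm$ and the lower bound for $\iota_N$.

\subsection{Large curvature and short conjugate geodesics}
For the remaining inequalities of Theorem~\ref{th:gauss} we may take $D=1$. We compute on $\mathcal J_n$ with $n=N-1$; Lemma~\ref{le:mult} holds on $E_n$ by continuity. Let $w_j=x^je^{-x^2/2}/\sqrt{j!}$, and let $\la\beta_j,f\ra$ be $\sqrt{j!}$ times the coefficient of $x^j$ in $e^{x^2/2}f$. Since $K(x-y)=\sum w_j(x)w_j(y)$, we have $K*\beta_j=w_j$, and $\beta_0,\dots,\beta_n$ is an orthonormal basis of $E_n$.

Choose integers $j\ne m$ and $l$ with $j+m+2l=N$, such that $j$, $m$ and $2l$ are all $N/3+O(1)$. Put $\tau=\la\beta_n,w_jw_m'-w_j'w_m\ra$. Since $w_jw_m'-w_j'w_m=(m-j)x^{j+m-1}e^{-x^2}/\sqrt{j!\,m!}$, Stirling's formula gives
\begin{equation}\label{tau}
\tau^2=\frac{(m-j)^2}N\,\frac{N!}{j!\,m!\,(2l)!}\binom{2l}l4^{-l}\ge c\,N^{-5/2}3^N .
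\end{equation}

\noindent$\bullet$ {\it Negative curvature.}
Consider the plane $(\beta_j,\beta_m)$. The terms $R_1,R_2,R_3$ do not depend on $n$, so they can be computed with $\max(j,m)+1$ landmarks. By~\eqref{B12} they are $O^*(3^{N/3})$. By~\eqref{scalar}, $\cD(\beta_j,\beta_m)-\cD(\beta_m,\beta_j)$ differs from $w_jw_m'-w_j'w_m$ by an element of $K*E_{\max(j,m)+1}$, which $\beta_n$ annihilates. Hence $R_4\le-\frac34\tau^2$, and the lower bound for $\Lambda_N^-$ follows.

\medskip\noindent$\bullet$ {\it Positive curvature.}
The covector $\beta_n$ plays the part of a central element in Milnor's computations for Lie groups~\cite{Mil}. Let $\alpha=\beta_r$ with $0\le r<n$, and $\beta=\beta_n$, so that $u=w_r$ and $v=w_n$. Use $\tilde u=u-u(0)$ in~\eqref{scalar}, and put $\theta=(\tilde u\beta)'$ and $\psi=u'\beta$. Both lie in $E_n$, and their norms are $O^*(3^{N/2})$ by Lemma~\ref{le:mult}. Directly from the definitions,
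\[
v\alpha=0,\quad v\beta=\beta_0,\quad\tilde u\alpha\in\{0,\beta_0\},\quad v'\alpha=O(\sqrt n)\beta_0,\quad F(\alpha,\alpha)=r\beta_1,\quad F(\beta,\beta)=n\beta_1 .
\]
Modulo $x^{n+1}$, the functions $\tilde uv'$ and $vu'$ are $O(n)$ times $v$, the function $\tilde u^2v''$ is $O(n^2)$ times $v$, and $\tilde uu''v$ vanishes. The fields $\cD(\alpha,\alpha)$ and $\cD(\beta,\beta)$ have derivative $O(1)$ at $0$. Up to errors of norm $O(n)$ we have $F(\alpha,\beta)=\frac12\psi$, $\cD(\alpha,\beta)=-K*\theta$ and $\cD(\beta,\alpha)=0$. So, up to errors $O^*(3^{N/2})$,
\[
R_1=\|\theta\|^2,\qquad R_2=\tfrac12G(\theta,\psi),\qquad R_3=\tfrac14\|\psi\|^2,\qquad R_4=-\tfrac34\|\theta\|^2 .
\]
Adding these,
\begin{equation}\label{positive}
R(\beta_r,\beta_n)=\tfrac14\|\theta+\psi\|^2+O^*(3^{N/2}).
\end{equation}
For $r=j$ we have $\la\theta+\psi,w_m\ra=-\tau$, so $\|\theta+\psi\|\ge|\tau|$. With~\eqref{tau}, this gives the lower bound for $\Lambda_N^+$.

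\medskip\noindent$\bullet$ {\it Conjugate points.}
Summing~\eqref{positive} over $r$ shows that $\Ric(\beta_n,\beta_n)\ge\tau^2/5$ for large $N$. Let $p(t)\in E_n$ be the momentum of the geodesic of $\mathcal J_n$ with $p(0)=\beta_n$, and let $u=K*p$. In the frame that moves with $\varphi(0)$, Hamilton's equations read
\[
\tfrac d{dt}\la p,f\ra=\la p,\tilde uf'-u'f\ra .
\]
Take $f=w_n$. Then $\tilde uf'-u'f=(n-1)u'(0)f$ modulo $x^{n+1}$, and $|u'(0)|\le1$. Hence $G(p(t),\beta_n)\ge e^{-nt}$, and $\|p(t)-\beta_n\|^2\le2nt$.

The Ricci curvature of $\mathcal J_n$ is a fixed quadratic form on $E_n$, of norm $O^*(3^N)$. It follows that $\Ric(p,p)\ge\tau^2/6$ for $0\le t\le N^{-C}$, with a suitable $C$. For small $\eps$, the corresponding geodesic of $\cL^N(\R)$ has Ricci curvature at least $\tau^2/7$ on this interval. By the argument of Myers' theorem, it has a conjugate point within distance $\pi\sqrt{7n}/|\tau|=O^*(3^{-N/2})$. This gives the upper bound for $\iota_N$ and completes the proof of Theorem~\ref{th:gauss}.\qed

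\section{Conclusions}
With two landmarks, the Bessel and Gaussian kernels give very similar curvatures~\cite{MMM}. With many landmarks they do not. For a Bessel kernel of order $s>D/2+1$, minimizing geodesics are unique below a distance that does not depend on $N$, and the time average of the Jacobi operator can be appreciably positive in only boundedly many directions. For the Gaussian kernel, nearly merged landmarks produce curvature of size $3^N$ and conjugate points at distance $3^{-N/2}$, and up to powers of $N$ no configuration does worse.

Several questions remain open. Theorem~\ref{th:class} assumes (S); outside that class we have only Proposition~\ref{pr:smooth}, and no complete criterion. We have not shown that $\inf_N\iota_N=0$ for every kernel that is not doubling. Theorem~\ref{th:index} concerns averages along geodesics and says nothing about the signature of the curvature at a single point. We also do not know whether the exponential dependence on $\ell$ in its part (a) is necessary. Finally, the powers of $N$ in Theorem~\ref{th:gauss} have not been optimized.

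\begin{thebibliography}{99}
\bibitem{BEK} M.~Bauer, J.~Escher and B.~Kolev. Local and global well-posedness of the fractional order EPDiff equation on $\R^d$. arXiv:1411.4081.
\bibitem{BHMP} M.~Bauer, P.~Heslin, G.~Misio\l ek and S.~C. Preston. Geometric analysis of the generalized surface quasi-geostrophic equations. arXiv:2312.04697.
\bibitem{BV} M.~Bruveris and F.-X. Vialard. On completeness of groups of diffeomorphisms. arXiv:1403.2089.
\bibitem{CK} T.~Cie\'slak and W.~Kry\'nski. Geometric aspects of two- and threepeakons. arXiv:2010.02713.
\bibitem{CEHJM} C.~J. Cotter, J.~Eldering, D.~D. Holm, H.~O. Jacobs and D.~M. Meier. Weak dual pairs and jetlet methods for ideal incompressible fluid models in $n\ge2$ dimensions. arXiv:1503.07650.
\bibitem{Erd} T.~Erd\'elyi. Inequalities for exponential sums. arXiv:1602.02315.
\bibitem{Green} L.~W. Green. A theorem of E.~Hopf. {\em Michigan Math. J.}, 5:31--34, 1958.
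\bibitem{HT} U.~Haagerup and S.~Thorbj\o rnsen. Random matrices with complex Gaussian entries. {\em Expo. Math.}, 21:293--337, 2003.
\bibitem{HPS} K.~Habermann, S.~C. Preston and S.~Sommer. Characterization of geodesic completeness for landmark space. arXiv:2503.10611.
\bibitem{HS} K.~Habermann and S.~Sommer. Stochastic completeness for landmark space. arXiv:2606.02570.
\bibitem{IZ} C.~Itzykson and J.-B. Zuber. The planar approximation. II. {\em J. Math. Phys.}, 21:411--421, 1980.
\bibitem{JS} H.~O. Jacobs and S.~Sommer. Higher-order spatial accuracy in diffeomorphic image registration. arXiv:1412.7504.
\bibitem{KLMP} B.~Khesin, J.~Lenells, G.~Misio\l ek and S.~C. Preston. Curvatures of Sobolev metrics on diffeomorphism groups. arXiv:1109.1816.
\bibitem{MMM} M.~Micheli, P.~W. Michor and D.~Mumford. Sectional curvature in terms of the cometric, with applications to the Riemannian manifolds of landmarks. {\em SIAM J. Imaging Sci.}, 5:394--433, 2012. arXiv:1009.2637.
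\bibitem{MMM2} M.~Micheli, P.~W. Michor and D.~Mumford. Sobolev metrics on diffeomorphism groups and the derived geometry of spaces of submanifolds. {\em Izv. Math.}, 77:541--570, 2013.
\bibitem{Mil} J.~Milnor. Curvatures of left invariant metrics on Lie groups. {\em Adv. Math.}, 21:293--329, 1976.
\bibitem{MP} G.~Misio\l ek and S.~C. Preston. Fredholm properties of Riemannian exponential maps on diffeomorphism groups. {\em Invent. Math.}, 179:191--227, 2010.
\bibitem{Sch} I.~J. Schoenberg. Metric spaces and completely monotone functions. {\em Ann. of Math.}, 39:811--841, 1938.
\bibitem{Younes} L.~Younes. {\em Shapes and Diffeomorphisms}. Springer, 2010.
\end{thebibliography}
\end{document}
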